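\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mB}{{\mathcal B}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\ep}{{\mathcal E}}
\newcommand{\nul}{\mathsf{N}}
\newcommand{\ran}{\mathsf{R}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ta}{{\scriptscriptstyle\parallel}}
\newcommand{\no}{{\scriptscriptstyle\perp}}
\newcommand{\pd}{\partial}
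\newcommand{\tN}{\widetilde N_*}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tb}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Localisation and perturbations in mean]{Localisation of Hardy projections and perturbations in mean of Neumann and Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $L_2$ well posedness of the Neumann, regularity and Dirichlet problems, for elliptic systems in the half space with complex, transversally independent coefficients, can be checked one cube at a time. It suffices that on each boundary cube the coefficients are close in mean to coefficients for which the problem is well posed, with a uniform bound. In particular, all three problems are well posed if on each cube the matrix is close in mean to a block, a constant or a Hermitean matrix, where the matrix and its type may change with the cube. For pointwise accretive coefficients and any $1<p<\infty$, we also obtain $L_p$ well posedness when the BMO norm is small. The proofs combine a BMO commutator estimate for the Hardy projections of a perturbed Dirac operator with a quadratic estimate for perturbations that are only small in mean.
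\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper establishes a local to global principle for boundary value problems for systems of $m\ge1$ equations
\begin{equation}\label{eq:system}
 \divv_{t,x}A(x)\nabla_{t,x}U(t,x)=0,\qquad t>0,\quad x\in\R^n,\quad n\ge1,
\end{equation}
with bounded, measurable, complex coefficients that do not depend on $t$. With it we replace the $L_\infty$ smallness in the perturbation theorem of Auscher, Axelsson and Hofmann \cite[Theorem 1.1]{AAH} by smallness in mean on cubes.

Vectors $f\in\C^{(1+n)m}$ are split into a normal part $f_\no\in\C^m$ and a tangential part $f_\ta\in\C^{nm}$, and matrices into the corresponding four blocks. Let $\mH$ be the space of $f\in L_2=L_2(\R^n;\C^{(1+n)m})$ for which $f_\ta$ is curl free. Fix $0<\kappa\le1\le\Lambda$, and let $\mA=\mA(\kappa,\Lambda)$ be the set of matrix functions with
\begin{equation}\label{eq:accr}
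 \|A\|_\infty\le\Lambda,\qquad \re(Af,f)\ge\kappa\|f\|_2^2\quad\text{for }f\in\mH.
\end{equation}
We call $A$ \emph{pointwise accretive} if $\re(A(x)v,v)\ge\kappa|v|^2$ for all vectors $v$ and almost all $x$. For $m=1$ the two forms of accretivity are equivalent. We write $U_t=U(t,\cdot)$ and $\nabla U=\nabla_{t,x}U$, and $\av f_E$ denotes the mean of $f$ over $E$. The problems are those of \cite[Definition 2.1]{AAM}, and all limits in them are taken in $L_2$.

\vspace{2mm}
\noindent THE NEUMANN PROBLEM (Neu-$A$).

The datum is $g\in L_2(\R^n;\C^m)$. We seek a solution with $\nabla U_t\in C^1(\R_+;L_2)$ such that $\nabla U_t$ tends to $0$ as $t\to\infty$, converges as $t\to0$, and $(A\nabla U_t)_\no\to g$ as $t\to0$.

\vspace{2mm}
\noindent THE REGULARITY PROBLEM (Reg-$A$).

The datum is a curl free $g\in L_2(\R^n;\C^{nm})$. We seek a solution in the same class with $\nabla_xU_t\to g$ as $t\to0$.

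\vspace{2mm}
\noindent THE DIRICHLET PROBLEM (Dir-$A$).

The datum is $g\in L_2(\R^n;\C^m)$. We seek a solution with $U_t\in C^1(\R_+;L_2)$ and $\nabla_xU_t\in C^0(\R_+;L_2)$ such that $U_t\to g$ as $t\to0$, both $U_t$ and $\nabla U_t$ tend to $0$ as $t\to\infty$, and $\int_0^\infty\nabla_xU_t\,dt$ converges as an improper integral.

\vspace{2mm}
A problem is \emph{well posed} if each datum has exactly one solution, modulo constants in the first two cases. Solutions are measured by
$$
 \tb{F_t}^2:=\int_0^\infty\|F_t\|_2^2\,\frac{dt}t,\qquad
 \tN(F)(x):=\sup_{t>0}\av{|F|^2}_{W(t,x)}^{1/2},
$$
where $W(t,x)=(t/2,t)\times\{y:|y-x|_\infty<t\}$. Other Whitney regions give equivalent $L_p$ norms. Our first result concerns the quantity
$$
 \Delta(A):=\sup_Q\min\Big\{\av{|A_{\no\ta}|+|A_{\ta\no}|}_Q,\ \av{|A-\av A_Q|}_Q,\ \av{|A-A^*|}_Q\Big\},
$$
where $Q$ ranges over the cubes of $\R^n$ with sides parallel to the axes. The three entries measure how far $A$ is on $Q$ from being (b) of block form, (c) constant, and (s) Hermitean.

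\begin{thm}\label{thm:main}
There is $\epsilon>0$, depending only on $n,m,\kappa,\Lambda$, such that (Neu-$A$), (Reg-$A$) and (Dir-$A$) are well posed for all $A\in\mA$ with $\Delta(A)\le\epsilon$. In the first two problems
$$
 \|g\|_2\approx\sup_{t>0}\|\nabla U_t\|_2\approx\tb{t\pd_t\nabla U_t}\approx\|\tN(\nabla U)\|_2,
$$
and in the third
$$
 \|g\|_2\approx\sup_{t>0}\|U_t\|_2\approx\tb{t\pd_tU_t}\approx\tb{t\nabla_xU_t}\approx\|\tN(U)\|_2.
$$
On this set of coefficients the solution operators are Lipschitz functions of $A\in L_\infty$, for each of these norms.
\end{thm}

Unless stated otherwise, constants $C$, $c$ and those hidden in $\lesssim$ and $\approx$ depend only on $n,m,\kappa,\Lambda$ and on the exponents in use.

If $A_0$ is of type (b), (c) or (s), then $\Delta(A)\le2\|A-A_0\|_\infty$. So Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{AAH}. (The auxiliary problem (Neu$^\perp$-$A$) of that paper is equivalent to our (Dir-$A$) by \cite[Section 4]{AAM}, and its well posedness implies that of the Dirichlet problem as formulated in \cite{AAH}.) Since $\Delta(A)\le\|A\|_\BMO$, the theorem also covers all coefficients with small BMO norm.

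Theorem~\ref{thm:main} is a case of a general principle in which no algebraic structure appears. For $X\in\{\mathrm{Neu},\mathrm{Reg},\mathrm{Dir}\}$, put $K_X(A)=\infty$ if ($X$-$A$) is not well posed. Otherwise let $K_X(A)$ be the best constant $K$ in $\|\tN(\nabla U)\|_2\le K\|g\|_2$, or in $\tb{t\nabla U_t}\le K\|g\|_2$ when $X=\mathrm{Dir}$.

\begin{thm}\label{thm:local}
There is $C=C(n,m,\kappa,\Lambda)$ with the following property. Let $X$ be one of the three problems, let $K\ge1$ and let $A\in\mA$. Suppose that for every cube $Q$ there is $A_Q\in\mA$ with
$$
 K_X(A_Q)\le K\qquad\text{and}\qquad\av{|A-A_Q|}_Q\le e^{-CK}.
$$
Then ($X$-$A$) is well posed, and $K_X(A)\le CK$.
\end{thm}

No relation is required between the matrices $A_Q$ for different cubes. Nothing is assumed about the other two problems, about the lower half space, or about interior H\"older continuity of solutions. When the $A_Q$ are constant, the method reaches every exponent.

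\begin{thm}\label{thm:Lp}
Let $1<p<\infty$. There is $\epsilon=\epsilon(p,n,m,\kappa,\Lambda)>0$ such that, if $A\in\mA$ is pointwise accretive and $\|A\|_\BMO\le\epsilon$, then the Neumann, regularity and Dirichlet problems with data in $L_p$ are well posed.
\end{thm}

Here the solution classes are those of \cite{AM}. For the first two problems we require $\tN(\nabla U)\in L_p$. For the third, the conical square function of $t\nabla U$ is to be in $L_p$, and $U_t\to0$ as $t\to\infty$ in distributions modulo constants. The data are attained in $L_p$ norm.

\begin{ex}
(i) Let $n=m=1$, $k\in\R$, and
$$
 A(x)=\begin{bmatrix}1&k\,a(x)\\-k\,a(x)&1\end{bmatrix}.
$$
With $a(x)=\sgn x$, each of the three problems is ill posed in $L_2$ for some $k$ \cite{KKPT,KR}. With $a(x)=\sin(\sigma\log|x|)$ we have $\|A\|_\BMO\lesssim|k|\sigma$. Hence for any $k$ and $p$ all three problems are well posed in $L_p$ once $\sigma>0$ is small. For every $\sigma>0$, this matrix is at $L_\infty$ distance at least $|k|$ from all constant, Hermitean and triangular matrices.

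(ii) Let $A_j\in\mA$, $j\in\Z$, be pointwise accretive, each of any of the types (b), (c), (s). Let $b\in\BMO$ be real, and set
\begin{equation}\label{eq:zeta}
 \zeta(s):=\cos(\pi s/2)\ \text{ for }|s|\le1,\qquad\zeta(s):=0\ \text{ for }|s|>1.
\end{equation}
The matrix $A=I+\sum_j\zeta(\sigma b-2j)(A_j-I)$ has $\Delta(A)\lesssim\sigma\|b\|_\BMO$, as one sees by replacing $b$ with $\av b_Q$. Thus rough coefficients of different types can be patched together.

(iii) Let $H\in\mA$ be Hermitean and pointwise accretive, and let $0<\tau<\pi/2$. For small $\sigma$, Theorem~\ref{thm:local} applies to $A=e^{i\tau\sin(\sigma b)}H$, with constant multiples of $H$ as the $A_Q$. Here $\Delta(A)$ need not be small.
\end{ex}

We turn to earlier work. For real symmetric equations the three problems were solved by Jerison and Kenig \cite{JK} and Kenig and Pipher \cite{KP}. The block case rests on the Kato square root estimate \cite{AHLMcT}. Perturbations in $L_\infty$ were treated by Fabes, Jerison and Kenig \cite{FJK}, and later in \cite{AAAHK} and \cite{AAH}. Auscher, Axelsson and McIntosh \cite{AAM} then proved that the Hardy projections are bounded for every $A\in\mA$, and that the three sets of well posedness are open in $L_\infty$ and contain the types (b), (c) and (s). Theirs is the closest result to ours, and our proofs build on it. The openness is the case of Theorem~\ref{thm:local} in which $A_Q$ does not depend on $Q$. Auscher, McIntosh and Mourgoglou \cite{AMM} added block triangular matrices, which may also serve as comparison matrices in Theorem~\ref{thm:local}. The $L_p$ theory, including stability in $L_\infty$, is due to Auscher and Stahlhut \cite{AS1,AS2} and Auscher and Mourgoglou \cite{AM}. The Carleson perturbation theory of \cite{AA} goes in another direction, since a nonzero $t$-independent perturbation never satisfies its hypothesis.

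For real nonsymmetric equations, Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP1,HKMP2} solved the Dirichlet and regularity problems for some exponent depending on the ellipticity. Pasquariello, Pipher and Ulmer \cite{PPU} have extended the regularity result to antisymmetric parts in BMO. The exponent cannot be prescribed in these theorems. For the Neumann problem with $n\ge2$, Mourgoglou \cite{Mo} has recently found real $t$-independent coefficients for which solvability fails for every $p$. So some condition beyond ellipticity is needed in Theorem~\ref{thm:Lp} for each $p$.

Small BMO norm is a familiar hypothesis in Sobolev space estimates, going back to \cite{CFL}; see also \cite{CP}. Under it, Maz'ya, Mitrea and Shaposhnikova \cite{MMS} solve the Dirichlet problem in bounded domains with Besov data of smoothness $0<s<1$. They allow the coefficients to depend on all variables, but their threshold tends to zero as $s\to0$ or $s\to1$. The problems in Theorem~\ref{thm:Lp} lie at these two endpoints. For real equations, the endpoints are reached in \cite{DPR} under a small Carleson condition on the oscillation of the coefficients, which small BMO norm does not imply. A geometric relative of Theorem~\ref{thm:local} is the theorem of Mourgoglou and Tolsa \cite{MT} on the Neumann problem in domains with very big pieces of good superdomains. To our knowledge, Theorems~\ref{thm:main} and \ref{thm:Lp} are new even for a single complex equation with coefficients of small BMO norm and $p=2$.

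\subsection{Hardy projections and localisation}

As in \cite{AAH,AAM}, the traces of solutions form the range of a projection $E_B^+$, where $B$ is a transform of $A$. Well posedness reduces to lower bounds for operators
\begin{equation}\label{eq:T}
 T_Bf:=(f-E_B^+f,\ \beta_Bf),
\end{equation}
where $\beta_Bf$ is the boundary datum of $f$. Under our hypotheses there is no single good matrix with which to compare $B$. We therefore cut $f$ into pieces and use a different comparison for each. This takes three estimates.
\begin{itemize}
\item[(i)] The commutator $[b,E_B^+]$ has norm $\lesssim\|b\|_\BMO$. No kernel bounds are available, and we use instead that a Rellich density formed from two solutions lies in the real Hardy space $H^1$.
\item[(ii)] Each $f$ admits a partition of unity of small BMO norm which cuts it into bounded pieces supported on cubes. With (i), this reduces a lower bound for $T_B$ to a test on such pieces.
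\item[(iii)] If a trace for $B$ is close to such a piece, and $B'$ is close to $B$ in mean on a larger cube, then it is close to a trace for $B'$.
\end{itemize}

The proof of (i) is modelled on the div-curl lemma of Coifman, Lions, Meyer and Semmes \cite{CLMS}. Cutoffs and partitions of unity with small BMO norm go back to Garnett and Jones \cite{GJ} and Uchiyama \cite{U}, and ours use the observation of Coifman and Rochberg \cite{CR} that $\log Mf\in\BMO$. Localising a lower bound is a device known from the theory of band-dominated operators \cite{LS}. For (iii) we adapt the local $T(b)$ argument of \cite{AHLMcT,AKM}, with test functions as in \cite[Section 4.1]{AAH} and \cite{AAM2}. What we add to that argument is a small factor when the perturbation is small only in mean.

\subsection{Plan and remarks}

Section~\ref{sec:op} recalls the first order formalism and proves (i) and (ii). Section~\ref{sec:unpert} records uniform bounds for the types (b), (c) and (s). Section~\ref{sec:quad} proves (iii) and ends with the proofs of the three theorems.

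If only (b), or only (s), is used on all cubes, then smallness in mean is the same as smallness in $L_\infty$. The gain in Theorem~\ref{thm:main} comes from (c) and from letting the type vary. We do not know whether the rate $e^{-CK}$ in Theorem~\ref{thm:local} is optimal, and our proof of Theorem~\ref{thm:Lp} gives no explicit value of $\epsilon$.

\section{Operator theory and commutators}\label{sec:op}

We write $\|\cdot\|$ for the $L_2$ norm and the associated operator norm, $M$ for the uncentred maximal operator over open cubes, and $l(Q)$ for the side length of $Q$. The Carleson and Whitney boxes over $Q$ are $\widehat Q=(0,l(Q)]\times Q$ and $W_Q=(l(Q)/2,l(Q)]\times Q$. A family of operators $V_t$ has \emph{off-diagonal bounds} if
$$
 \|1_EV_t1_F\|\le C_k(1+\dist(E,F)/|t|)^{-k}
$$
for all measurable $E,F\subset\R^n$ and all $k\ge0$. This property is stable under composition \cite[Section 2.2]{AAH}.

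\subsection{The first order operators}

Let
$$
 D=\begin{bmatrix}0&\divv_x\\-\nabla_x&0\end{bmatrix},\qquad
 N=\begin{bmatrix}-I&0\\0&I\end{bmatrix},\qquad
 \hat A=\begin{bmatrix}I&0\\A_{\ta\no}&A_{\ta\ta}\end{bmatrix}
 \begin{bmatrix}A_{\no\no}&A_{\no\ta}\\0&I\end{bmatrix}^{-1}.
$$
The operator $D$ is self-adjoint, $\overline{\ran(D)}=\mH$, and on $\mH$ its square is minus the Laplacian $\Delta_x$. The orthogonal projection onto $\mH$ is $\PP=\pi_\no+\pi_\ta$, where $\pi_\no$ and $\pi_\ta$ project onto the normal fields and the curl free tangential fields.

By \cite[Section 3]{AAM}, the involution $A\mapsto\hat A$ maps $\mA$ into $\mB:=\mA(\kappa',\Lambda')$, with $\kappa'\le1\le\Lambda'$ depending only on $\kappa,\Lambda$. It preserves pointwise accretivity in the same sense. Since $A_{\no\no}$ is always pointwise accretive,
\begin{equation}\label{eq:hatlip}
 |\hat A_1(x)-\hat A_2(x)|\lesssim|A_1(x)-A_2(x)|,\qquad A_1,A_2\in\mA.
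\end{equation}
With $B=\hat A$, the system \eqref{eq:system} becomes $\pd_tF+DBF=0$ for the conormal gradient $F=\nabla_AU:=((A\nabla U)_\no,\nabla_xU)$. The class $\mB$ is invariant under adjoints, translations and dilations.

\begin{thm}[\cite{AKM,AAM,AAM2}]\label{thm:known}
Let $B\in\mB$.
\begin{itemize}
\item[(i)] $DB$ and $BD$ are bisectorial, $(DB)^*=B^*D$, $\overline{\ran(DB)}=\mH$, and $L_2=\mH\oplus\nul(DB)$ topologically. The resolvents $R_t^B:=(I+itDB)^{-1}$ and $(I+itBD)^{-1}$, $t\in\R\setminus\{0\}$, have off-diagonal bounds.
\item[(ii)] Let $\psi$ be holomorphic on a bisector larger than the spectral one, with power decay at $0$ and $\infty$. Then $\tb{\psi(tBD)f}\lesssim\|f\|$ on $L_2$. If $\psi$ vanishes identically on neither sector, then $\tb{\psi(tDB)f}\approx\|f\|$ on $\mH$. The constants may depend on $\psi$.
\item[(iii)] $DB$ has a bounded holomorphic functional calculus on $\mH$. Let $\chi_\pm$ be the indicator functions of the right and left half planes. The Hardy projections $E_B^\pm:=\chi_\pm(DB)\PP$ are bounded on $L_2$ and depend Lipschitz continuously on $B\in L_\infty$.
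\item[(iv)] If $f\in\mH_B^\pm:=E_B^\pm L_2$ and $F_t=e^{-t|DB|}f$, then
$$
 \|f\|\approx\sup_{t>0}\|F_t\|\approx\tb{t\pd_tF_t}\approx\|\tN(F)\|.
$$
\end{itemize}
\end{thm}

By accretivity, $(f,h)\mapsto(Bf,h)$ is a duality on $\mH$. In it, $DB$ and $DB^*$ are adjoint to each other. Hence
\begin{equation}\label{eq:dual}
 (BE_B^\pm f,h)=(Bf,E_{B^*}^\pm h),\qquad f,h\in\mH,
\end{equation}
and the annihilator of $\mH_B^\pm$ is $\mH_{B^*}^\mp$. We shall also use
$$
 \Gamma_t^B:=tD(I+itBD)^{-1},\qquad
 \Theta_t^B:=R_{-t}^B\Gamma_t^B=tD(I+t^2(BD)^2)^{-1}.
$$
Note that $\Gamma_t^B$ extends $R_t^BtD$ and that $(\Theta_t^B)^*=\Theta_t^{B^*}$.

\begin{lem}\label{lem:theta}
Let $B\in\mB$.
\begin{itemize}
\item[(i)] $\Gamma_t^B$ and $\Theta_t^B$ have off-diagonal bounds, and $\tb{\Theta_t^Bv}\lesssim\|v\|$ on $L_2$.
\item[(ii)] There are finite $q>2$ and $r>n$, with $1/q+1/r=1/2$ and depending only on $n,m,\kappa,\Lambda$, such that
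$$
 \|R_t^Bf\|_q\lesssim|t|^{-n/r}\|f\|,\qquad\|\Theta_t^Bv\|_q\lesssim|t|^{-n/r}\|v\|,\qquad f\in\mH,\ v\in L_2.
$$
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\|Du\|\lesssim\|BDu\|$. So the uniform bound for $\Gamma_t^B$ and the quadratic estimate follow from Theorem~\ref{thm:known}. Let $v$ be supported in $F$, let $d=\dist(E,F)\ge|t|$, and put $u=(I+itBD)^{-1}v$. Take a cutoff $\eta$ equal to $1$ on $E$, supported within distance $d/2$ of $E$, with $|\nabla\eta|\lesssim1/d$. Then $\eta\,tBDu=i\eta u$, and commuting $\eta$ with $D$ twice gives
$$
 \|\eta\,tDu\|\lesssim\|tBD(\eta u)\|+\|u\|_{L_2(\supp\eta)}\lesssim\|u\|_{L_2(\supp\eta)}.
$$
The off-diagonal bounds now follow from those of the resolvents.

(ii) This is Meyers' argument \cite{Me}. For $s=\kappa'/\Lambda'^2$, the operator $S=\PP(I-sB)\PP$ has norm at most $(1-\kappa'^2/\Lambda'^2)^{1/2}$ on $L_2$ and at most $C$ on $L_4$. By interpolation its norm on $L_q$ is at most $1-c$ when $q>2$ is close enough to $2$. Fix such a $q$ for which $r>n$.

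Let $u=R_t^Bf\in\mH$ and $w=\PP Bu$. Then $\|w\|\lesssim\|f\|$ and $\|\nabla_xw\|=\|DBu\|\lesssim\|f\|/|t|$. The Gagliardo--Nirenberg inequality gives $\|w\|_q\lesssim|t|^{-n/r}\|f\|$. Since $u-Su=sw$, the Neumann series gives the same bound for $u$. The second estimate follows because $\Gamma_t^B$ maps into $\mH$.
\end{proof}

\subsection{Boundary maps and duality}

\begin{defn}
A \emph{boundary map} $\beta$ is one of the four rules that assign to $B$ the operator $\beta_B=\pi_\no$, $\pi_\ta$, $\pi_\no B$ or $\pi_\ta B$. We let $k^\pm(\beta,B)\le\infty$ be the best constant $k$ in
$$
 \|f\|\le k\|\beta_Bf\|,\qquad f\in\mH_B^\pm.
$$
To each problem we attach two boundary maps $\beta$ and $\beta^\#$:
$$
 \begin{array}{c|ccc}
  &\mathrm{Neu}&\mathrm{Reg}&\mathrm{Dir}\\ \hline
  \beta_B&\pi_\no&\pi_\ta&\pi_\no B\\
  \beta^\#_{B^*}&\pi_\ta B^*&\pi_\no B^*&\pi_\ta
 \end{array}
$$
\end{defn}

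Let $B=\hat A$. By \cite[Section 4]{AAM}, ($X$-$A$) is well posed exactly when $\beta_B$ is an isomorphism from $\mH_B^+$ onto the space of data, which is $\pi_\no L_2$ or $\pi_\ta L_2$. If $f\in\mH_B^+$, $\beta_Bf=g$ and $F_t=e^{-t|DB|}f$, then the solution is given by
\begin{equation}\label{eq:sol}
 \nabla_AU=F\quad(\mathrm{Neu},\mathrm{Reg}),\qquad\quad
 U=(BF)_\no,\ \ \nabla_AU=\pd_tF\quad(\mathrm{Dir}).
\end{equation}
In this case $K_X(A)\approx k^+(\beta,B)$ by Theorem~\ref{thm:known}(iv).

\begin{lem}\label{lem:duality}
$K_X(A)\approx k^+(\beta,B)+k^-(\beta^\#,B^*)$, and either side is finite if the other is.
\end{lem}

\begin{proof}
Assume well posedness and let $h\in\mH_{B^*}^-$. Choose $f\in\mH_B^+$ with $\beta_Bf=\beta_Bh$, and put $u=h-f$. Then $\|u\|\lesssim k^+(\beta,B)\|h\|$, and $(Bf,h)=0$ by \eqref{eq:dual}. Since $\beta_Bu=0$, the number $(Bu,h)$ equals $(u,\beta^\#_{B^*}h)$ for Neu and Reg, and $(Bu,\beta^\#_{B^*}h)$ for Dir. Thus
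$$
 \kappa'\|h\|^2\le|(Bh,h)|=|(Bu,h)|\lesssim k^+(\beta,B)\|h\|\,\|\beta^\#_{B^*}h\|.
$$

Conversely, let both constants be finite. Then $\beta_B$ is injective on $\mH_B^+$ with closed range. Let the datum $g$ be orthogonal to this range. For Neu and Reg, solve $\PP B^*h=g$ with $h\in\mH$ by Lax--Milgram. For Dir, put $h=g$. In each case $\beta^\#_{B^*}h=0$, and $(Bf,h)=(\beta_Bf,g)=0$ for all $f\in\mH_B^+$. So $h\in\mH_{B^*}^-$, and hence $h=0$ and $g=0$.
\end{proof}

\subsection{Commutators with BMO functions}

Below, $b$ denotes a bounded scalar function. By the theorem of Coifman, Rochberg and Weiss \cite{CRW},
\begin{equation}\label{eq:CRW}
 \|[b,\PP]\|+\|[b,\beta_B]\|\lesssim\|b\|_\BMO
\end{equation}
for each boundary map.

\begin{lem}\label{lem:H1}
Let $B\in\mB$, $f\in\mH_B^\pm$ and $h\in\mH_{B^*}^\mp$. Then $\|Bf\cdot\bar h\|_{H^1}\lesssim\|f\|\|h\|$.
\end{lem}

\begin{proof}
Exchanging $B$ and $B^*$ if necessary, we may take the upper signs. Let $F_t=e^{-t|DB|}f$ and $H_t=e^{-t|DB^*|}h$. For $t>0$ the fields $u=BF_t$ and $v=B^*H_t$ lie in $\dom(D)$, and $\pd_tF_t=-Du$, $\pd_tH_t=Dv$. Hence
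\begin{equation}\label{eq:conservation}
 \pd_t(BF_t\cdot\overline{H_t})=-Du\cdot\bar v+u\cdot\overline{Dv}
 =\divv_x(u_\no\bar v_\ta-u_\ta\bar v_\no),
\end{equation}
with summation over the $m$ components.

Fix a smooth $\varphi$ with integral $1$, supported in the unit cube centred at $0$. Let $Q$ have centre $x$ and side $l$, and put
$$
 a(t)=l^{-n}\int\varphi((x-y)/l)\,(BF_t\cdot\overline{H_t})(y)\,dy.
$$
This function is continuous on $[0,\infty)$, and $|a(t)|+l|a'(t)|\lesssim\av{|F_t||H_t|}_Q$ by \eqref{eq:conservation}. Therefore
\begin{equation}\label{eq:a0}
 |a(0)|\le\frac1l\int_0^l(|a|+l|a'|)\,dt\lesssim\av{|F|^2}_{\widehat Q}^{1/2}\av{|H|^2}_{\widehat Q}^{1/2}.
\end{equation}

Fix $s$ with $2n/(n+1)<s<2$. For a dyadic subcube $S$ of $Q$, the number $a_S=\av{|F|^2}_{W_S}^{1/2}$ is $\lesssim\inf_S\tN(F)$. Summing over the subcubes of generation $j$, we get
$$
 \sum_Sa_S^2\le\Big(\sum_Sa_S^s\Big)^{2/s}\lesssim2^{2jn/s}\av{\tN(F)^s}_Q^{2/s}.
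$$
Multiply by $2^{-j(n+1)}$ and sum over $j\ge0$. Since $2n/s<n+1$, this yields $\av{|F|^2}_{\widehat Q}\lesssim\av{\tN(F)^s}_Q^{2/s}$. The same holds for $H$. By \eqref{eq:a0}, the radial maximal function of $Bf\cdot\bar h$ is at most
$$
 C\,M(\tN(F)^s)^{1/s}\,M(\tN(H)^s)^{1/s}.
$$
As $s<2$, this has $L_1$ norm $\lesssim\|f\|\|h\|$ by Theorem~\ref{thm:known}(iv). The maximal characterisation of $H^1$ \cite{FS} finishes the proof.
\end{proof}

\begin{prop}\label{prop:comm}
For all $B\in\mB$ we have $\|[b,E_B^\pm]\|\lesssim\|b\|_\BMO$.
\end{prop}

\begin{proof}
Write $E^\pm=E_B^\pm$. As $E^++E^-=\PP$, it suffices to treat
$$
 [b,E^+]=E^-bE^+-E^+bE^-+(I-\PP)[b,\PP]E^++E^+[b,\PP](I-\PP).
$$
The last two terms are covered by \eqref{eq:CRW}. For the first two, let $f\in\mH_B^\pm$, $u=E^\mp(bf)$ and $h=E_{B^*}^\mp u$. By \eqref{eq:dual},
$$
 \kappa'\|u\|^2\le|(Bu,u)|=|(B\PP(bf),h)|\le|(bBf,h)|+|(B[\PP,b]f,h)|.
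$$
By Lemma~\ref{lem:H1}, $H^1$--BMO duality and \eqref{eq:CRW}, the right hand side is $\lesssim\|b\|_\BMO\|f\|\|u\|$.
\end{proof}

\subsection{Localisation of a priori estimates}

\begin{lem}\label{lem:partition}
Let $1<p<\infty$, $0\ne f\in L_p$ and $L\ge n$. There are countably many cubes $Q_j$, and measurable functions $\phi_j:\R^n\to[0,1]$ vanishing outside $Q_j$, such that
\begin{itemize}
\item[(i)] $\sum_j\phi_j^2=1$ a.e., and at most $C$ of the $\phi_j$ are nonzero at any point;
\item[(ii)] $\|\sum_jc_j\phi_j\|_\BMO\le C/L$ whenever $|c_j|\le1$;
\item[(iii)] $\sum_j|Q_j|\,\|\phi_jf\|_\infty^p\le Ce^{3pL}\|f\|_p^p$.
\end{itemize}
Here $C$ depends only on $n$ and $p$.
\end{lem}

\begin{proof}
For $k\in\Z$, the open set $\Omega_k=\{Mf>e^{L(k-2)}\}$ has finite measure. A Whitney decomposition provides cubes $Q_{k,i}\subset\Omega_k$ with bounded overlap in $i$, and smooth $\omega_{k,i}\ge0$ supported in $Q_{k,i}$, such that
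$$
 \sum_i\omega_{k,i}^2=1_{\Omega_k},\qquad|\nabla\omega_{k,i}(x)|\le C/\dist(x,\R^n\setminus\Omega_k).
$$
The function $\zeta$ in \eqref{eq:zeta} satisfies $\sum_k\zeta(s-k)^2=1$. With $j=(k,i)$, define
$$
 \phi_{k,i}=\zeta(L^{-1}\log Mf-k)\,\omega_{k,i}.
$$
The first factor vanishes unless $e^{L(k-1)}<Mf<e^{L(k+1)}$. This gives (i). Since $|f|\le Mf$ a.e., it also shows that the sum in (iii) is at most
$$
 C\sum_ke^{pL(k+1)}|\Omega_k|\le Ce^{3pL}\|Mf\|_p^p.
$$

For (ii), fix a cube $Q$ and put $a=\sup_{Q'\supset Q}\av{|f|}_{Q'}\in(0,\infty)$. On $Q$ we have $a\le Mf\le M(f1_{3Q})+Ca$. Kolmogorov's inequality gives $\av{(Mf/a)^{1/2}}_Q\le C$, and so, as in \cite{CR},
\begin{equation}\label{eq:CR}
 \av{|\log Mf-\log a|}_Q\le C.
\end{equation}
Let $s=L^{-1}\log a$ and $w_k=\sum_ic_{k,i}\omega_{k,i}$, so that $|w_k|\le C$. Since $\zeta$ is Lipschitz and supported in $[-1,1]$, \eqref{eq:CR} shows that $\sum_jc_j\phi_j$ differs from $\sum_k\zeta(s-k)w_k$ by at most $C/L$ in mean over $Q$.

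The latter sum has at most two nonzero terms, and for these $a>e^{L(k-1)}$. Let $\lambda=e^{L/n}>2$. If $Q'\supset Q$ then $\lambda Q'\supset\lambda Q$, so $Mf\ge\lambda^{-n}a>e^{L(k-2)}$ on $\lambda Q$. Thus $\lambda Q\subset\Omega_k$, and $|\nabla w_k|\le C/(\lambda l(Q))$ on $Q$. The oscillation of $w_k$ on $Q$ is therefore at most $C/\lambda\le C/L$.
\end{proof}

\begin{prop}\label{prop:testing}
Let $1<p<\infty$, and let $T$ be a bounded linear operator between $L_2$ spaces of vector valued functions on $\R^n$, with $\|[b,T]\|\le C_0\|b\|_\BMO$ for all $b$. If $p\ne2$, assume also that $T$ has norm at most $C_0$ on $L_{p_1}$, where $1<p_1<\infty$ and $p$ lies strictly between $2$ and $p_1$. For each $K\ge1$ there is $\eta>0$, depending only on $n,p,p_1,C_0,K$, with the following property. If
\begin{equation}\label{eq:test}
 \|g\|_p\le K\|Tg\|_p+\eta|Q|^{1/p}\|g\|_\infty
\end{equation}
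for all cubes $Q$ and all bounded $g$ supported in $Q$, then $\|f\|_p\le CK\|Tf\|_p$ for all $f\in L_p$. For $p=2$ one can take $\eta=e^{-CK}$. The constant $C$ depends only on $n,p,p_1,C_0$.
\end{prop}

\begin{proof}
By density, let $0\ne f\in L_2\cap L_p$, and take the $\phi_j$ from Lemma~\ref{lem:partition}. For a finite set of indices, $\sum_j\|[\phi_j,T]v\|^2$ is the average of $\|[\sum_j\pm\phi_j,T]v\|^2$ over all choices of signs. Hence the linear map $v\mapsto([\phi_j,T]v)_j$ has norm at most $C/L$ from $L_2$ to $\ell_2(L_2)$. If $p\ne2$, then by bounded overlap it has norm at most $C$ from $L_{p_1}$ to $\ell_{p_1}(L_{p_1})$. By interpolation its norm from $L_p$ to $\ell_p(L_p)$ is at most $CL^{-\vartheta}$, where $\vartheta>0$, and $\vartheta=1$ if $p=2$.

Apply \eqref{eq:test} to each $\phi_jf$ and take the $\ell_p$ norm in $j$. Since $\sum_j\phi_j^p\approx1$, we obtain
$$
 \|f\|_p\le C_1\big(K\|Tf\|_p+KL^{-\vartheta}\|f\|_p+\eta e^{3L}\|f\|_p\big).
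$$
With $L=n+(3C_1K)^{1/\vartheta}$ and $\eta\le e^{-3L}/(3C_1)$, the last two terms can be absorbed.
\end{proof}

\section{Uniform bounds for the comparison operators}\label{sec:unpert}

Well posedness for the three types is proved in \cite[Theorem 2.2]{AAM}. We check that the constants are uniform.

\begin{prop}\label{prop:unpert}
If $A\in\mA$ is of block form, constant or Hermitean, then $K_X(A)\lesssim1$ for all three problems.
\end{prop}

\begin{proof}
Let $B=\hat A$, and let $\pi$ be $\pi_\no$ or $\pi_\ta$. On $\mH$ we have $2\pi_\no=I-N$ and $2\pi_\ta=I+N$. Since $ND=-DN$, the reflection $N$ maps $\mH_B^\pm$ onto $\mH_{NBN}^\mp$.

\emph{Block coefficients.} Here $NBN=B$, so $f=2E_B^\pm\pi f$ for $f\in\mH_B^\pm$. Moreover $\pi Bf=\pi B\pi f$. Hence $\|f\|\lesssim\|\pi f\|\lesssim\|\pi Bf\|$. The same holds for $B^*$, and Lemma~\ref{lem:duality} applies.

\emph{Constant coefficients.} The constant matrices in $\mA$ form a compact set. On it $k^+(\beta,\hat A)$ is finite by \cite[Theorem 2.2]{AAM}, and locally bounded by Theorem~\ref{thm:known}(iii).

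\emph{Hermitean coefficients.} Here $NBN=B^*$. By \eqref{eq:dual}, $(Bf,Nf)=0$ for $f\in\mH_B^\pm$. This is the Rellich identity $(Bf,f)=2(\pi Bf,\pi f)$, which bounds $k^\pm(\beta,B)$ for all four boundary maps. The same holds for $B^*$, and Lemma~\ref{lem:duality} applies.
\end{proof}

Let $\mP$ be the set of $B\in\mB$ that are pointwise accretive with constant $\kappa'$, and put $J_B:=I-\PP+\PP B\PP$.

\begin{lem}\label{lem:constLp}
Let $1<p<\infty$, let $B\in\mP$ be constant, and define $T_B$ by \eqref{eq:T} with $\beta_B=\pi_\no$ or $\pi_\ta$. Then $\|f\|_p\lesssim\|T_Bf\|_p$ and $\|f\|_p\lesssim\|J_Bf\|_p$ for all $f\in L_p$.
\end{lem}

\begin{proof}
Both operators are Fourier multipliers, with symbols $\tau(B,\xi)$ that are homogeneous of degree $0$ in $\xi$ and smooth in $(B,\xi)$ for $\xi\ne0$. For $E_B^+$, smoothness holds because its symbol is a Riesz projection composed with the symbol of $\PP$. Both operators are bounded below on $L_2$, by Proposition~\ref{prop:unpert} and by accretivity respectively. So the symbols are injective. Mikhlin's theorem applies to the left inverses $(\tau^*\tau)^{-1}\tau^*$, and the bounds are uniform in $B$ by compactness.
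\end{proof}

\section{Quadratic estimates for perturbations in mean}\label{sec:quad}

Let $\triangle_t$ be the set of dyadic cubes with $l(Q)/2<t\le l(Q)$, let $\EE_t$ be averaging over these cubes, and let $P_t=(I-t^2\Delta_x)^{-1}$. For $G\subset\R^{1+n}_+$ we put $\tb{F_t}_G=\tb{1_GF}$. Note that
\begin{equation}\label{eq:highfreq}
 R_{\pm t}^B(I-P_t)f=\pm\Gamma_{\pm t}^B(tDP_tf),\qquad f\in\mH.
\end{equation}
We need two standard facts.

\begin{lem}\label{lem:standard}
Let $(V_t)_{t>0}$ have off-diagonal bounds.
\begin{itemize}
\item[(i)] The formula $\gamma_t(x)w=(V_tw)(x)$, for constant vectors $w$, defines a locally square integrable matrix function, and $\tb{(V_tP_t-\gamma_t\EE_t)f}\lesssim\|f\|$ on $L_2$.
\item[(ii)] If also $\tb{V_tv}\lesssim\|v\|$ on $L_2$, then $\tb{V_tv}_{\widehat Q}\lesssim\sum_{k\ge1}2^{-kn}\|v\|_{L_2(2^kQ)}$ for all cubes $Q$.
\end{itemize}
\end{lem}

Part (i) is the principal part approximation; see \cite[Section 4]{AAH} or \cite[Section 5]{AKM}. For (ii), apply the quadratic estimate to $v1_{2Q}$, and the off-diagonal bound of order $n$ to the parts of $v$ in the annuli $2^kQ\setminus2^{k-1}Q$.

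\subsection{An estimate on a sawtooth region}

Fix $B,B'\in\mB$, a matrix function $\ep$ with $\|\ep\|_\infty\le1$, and a sign. Set
\begin{equation}\label{eq:U}
 \Psi_t:=\Theta_t^{B'}\ep R_{\pm t}^B,\qquad t>0.
\end{equation}
For $0<\delta\le1$, call a dyadic cube $S$ \emph{good} if $\av{|\ep|}_{S'}\le\delta$ for all cubes $S'\supset S$. Let $G_\delta$ be the union of the boxes $W_S$ over the good cubes. A cube which is not good has no good subcube.

\begin{prop}\label{prop:sawtooth}
Let $\alpha=1/(2n+2r)$, with $r$ from Lemma~\ref{lem:theta}. Then
$$
 \tb{\Psi_tf}_{G_\delta}\lesssim\delta^\alpha\|f\|\quad\text{for }f\in\mH,\qquad\quad
 \tb{\Psi_tf}\lesssim\|f\|\quad\text{for }f\in L_2.
$$
\end{prop}

\begin{proof}
The second estimate follows from the first. Indeed, on $\mH$ it is the case $\delta=1$, and on $\nul(DB)$ we have $\Psi_tf=\Theta_t^{B'}\ep f$, so Lemma~\ref{lem:theta}(i) applies. To prove the first estimate, write
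$$
 \Theta_t=\Theta_t^{B'},\qquad Y_t=1_{G_\delta}(t,\cdot)\,\Theta_t\ep,\qquad V_t=Y_tR_{\pm t}^B.
$$

(1) \emph{The family $\delta^{-\alpha}Y_t$ has off-diagonal bounds, uniformly in $\delta$.}
Let $S\in\triangle_t$ be good, let $v$ be supported in $S$, and let $\rho\ge1$. By H\"older's inequality and Lemma~\ref{lem:theta},
$$
 \|\ep^*\Theta_t^*v\|\le\|\ep\|_{L_r(\rho S)}\|\Theta_t^*v\|_q+\|\Theta_t^*v\|_{L_2(\R^n\setminus\rho S)}
 \lesssim\big((\delta\rho^n)^{1/r}+\rho^{-1}\big)\|v\|.
$$
With $\rho=\delta^{-2\alpha}$ we get $\|1_SY_t\|\lesssim\delta^{2\alpha}$. This is trivially true also when $S$ is not good. Taking the geometric mean with the off-diagonal bounds of $\Theta_t$ gives
$$
 \|1_SY_t1_{S'}\|\le C_k\delta^\alpha(1+\dist(S,S')/t)^{-k},\qquad S,S'\in\triangle_t,
$$
for every $k$. The claim follows by Schur's test.

Consequently $\delta^{-\alpha}V_t$ has off-diagonal bounds. Let $\gamma_t$ be the principal part of $V_t$. By \eqref{eq:highfreq}, $\|V_t(I-P_t)f\|\lesssim\delta^\alpha\|tDP_tf\|$ for $f\in\mH$. Together with Plancherel's theorem and Lemma~\ref{lem:standard}(i), this gives
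\begin{equation}\label{eq:ppa}
 \tb{(V_t-\gamma_t\EE_t)f}\lesssim\delta^\alpha\|f\|,\qquad f\in\mH.
\end{equation}
By Carleson's lemma it remains to show that
\begin{equation}\label{eq:carleson}
 \tb{\gamma_t}_{\widehat Q}\lesssim\delta^\alpha|Q|^{1/2}\qquad\text{for all dyadic cubes }Q.
\end{equation}

(2) \emph{Test functions.}
Let $Q$ be dyadic with side $l$ and centre $z$, and let $w=(w_\no,w_1,\dots,w_n)$ be a unit vector. The affine field $u$ with $u_\no=-\sum_j(x_j-z_j)w_j$ and $u_j=(x_j-z_j)w_\no/n$ satisfies $Du=w$. Let $w_Q=D(\eta_Qu)$, where $\eta_Q$ is a standard cutoff equal to $1$ on $2Q$ and supported in $3Q$. For $0<\tau<1/4$ put $f_Q^w=R_{\tau l}^Bw_Q\in\mH$. Then
\begin{equation}\label{eq:testbounds}
 \|f_Q^w\|+\tau l\|DBf_Q^w\|+(\tau l)^{n/r}\|f_Q^w\|_q\lesssim|Q|^{1/2}.
\end{equation}
We have $w_Q-f_Q^w=Dv$ with $v=i\tau lBf_Q^w$. Take a cutoff $\eta$ supported in $Q$ and equal to $1$ outside a boundary layer of width $\tau l$. Split $Dv=\eta Dv+(1-\eta)Dv$ and integrate the first term by parts. This gives
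$$
 \Big|\int_QDv\Big|\lesssim(\tau|Q|)^{1/2}\big((\tau l)^{-1}\|v\|+\|Dv\|\big)\lesssim\tau^{1/2}|Q|.
$$
We now fix $\tau$ so small that $\re(\av{f_Q^w}_Q,w)\ge3/4$ for all $Q$ and $w$.

We claim that
\begin{equation}\label{eq:testcarleson}
 \tb{\gamma_t\EE_tf_Q^w}_{\widehat Q}\lesssim\delta^\alpha|Q|^{1/2}.
\end{equation}
By \eqref{eq:ppa} it suffices to prove this with $V_t$ in place of $\gamma_t\EE_t$. We may assume that $Q$ is good, since otherwise $V_tf_Q^w=0$ on $\widehat Q$. Write
$$
 V_tf_Q^w=Y_tf_Q^w\mp itY_tR_{\pm t}^BDBf_Q^w.
$$
By step (1) and \eqref{eq:testbounds}, the last term has norm $\lesssim\delta^\alpha(t/l)|Q|^{1/2}$, which suffices. For the other term, Lemma~\ref{lem:standard}(ii) for $\Theta_t$ and H\"older's inequality give
$$
 \tb{\Theta_t\ep f_Q^w}_{\widehat Q}\lesssim\sum_{k\ge1}2^{-kn}(\delta2^{kn}|Q|)^{1/r}\|f_Q^w\|_q\lesssim\delta^{1/r}|Q|^{1/2}.
$$
Since $\alpha\le1/r$, this proves \eqref{eq:testcarleson}.

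(3) \emph{Stopping time.}
Let $S_j$ be the maximal dyadic subcubes $S$ of $Q$ for which
$$
 \re(\av{f_Q^w}_S,w)<1/2\qquad\text{or}\qquad\av{|f_Q^w|}_S>\lambda.
$$
Let $Z$ be the part of $Q$ outside the $S_j$ of the first kind. Then $|Q|/4\le\int_Z|f_Q^w|\lesssim|Z|^{1/2}|Q|^{1/2}$. The $S_j$ of the second kind have total measure $\lesssim\lambda^{-2}|Q|$. So for a large fixed $\lambda$ we have $\sum_j|S_j|\le(1-c)|Q|$.

Cover the unit sphere of the space of matrices by finitely many balls of radius $1/(4\lambda)$ with centres on the sphere. For one such centre $\nu$, let $\mu$ be the restriction of $|\gamma_t(x)|^2\,dx\,dt/t$ to the set where $\gamma_t(x)/|\gamma_t(x)|$ lies in the ball about $\nu$. Choose unit vectors $w,w'$ with $\nu^*w'=w$. At a point of $\widehat Q\setminus\bigcup_j\widehat{S_j}$, the vector $v=\EE_tf_Q^w(x)$ satisfies $|v|\le\lambda$ and $|\nu v|\ge\re(v,w)\ge1/2$. Hence $|\gamma_t(x)v|\ge|\gamma_t(x)|/4$ for $\mu$-almost every such point, and \eqref{eq:testcarleson} gives
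$$
 \mu\Big(\widehat Q\setminus\bigcup_j\widehat{S_j}\Big)\lesssim\delta^{2\alpha}|Q|.
$$
Repeat this in each $S_j$, with the test function $f_{S_j}^w$, and so on. The regions obtained exhaust $\widehat Q$, so $\mu(\widehat Q)\lesssim\delta^{2\alpha}\sum_{k\ge0}(1-c)^k|Q|$. Summing over $\nu$ proves \eqref{eq:carleson}.
\end{proof}

\subsection{Comparison of Hardy projections}

\begin{prop}\label{prop:compare}
There is $\theta>0$, depending only on $n,m,\kappa,\Lambda$, with the following property. Let $B,B'\in\mB$, let $Q$ be a cube, let $\rho\ge2$, and assume that $\av{|B-B'|}_{\rho Q}\le\rho^{-n-1}$. Then
$$
 \|E_{B'}^\mp f\|\lesssim\|f-g\|+\rho^{-\theta}|Q|^{1/2}\|g\|_\infty
$$
for all $f\in\mH_B^\pm$ and all bounded $g$ supported in $Q$.
\end{prop}

\begin{proof}
We treat $f\in\mH_B^+$. For the other sign, replace $\psi(z)$ below by $\psi(-z)$. By scaling, let $Q$ be the unit cube centred at $0$ and let $\|g\|_\infty=1$. Put $\ep=(B'-B)/(2\Lambda')$.

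(1) We first show that
\begin{equation}\label{eq:reduction}
 \|E_{B'}^-f\|\lesssim\tb{\Theta_t^{B'}\ep R_t^Bf}+\tb{\Theta_t^{B'}\ep R_{-t}^Bf}.
\end{equation}
Let $\varphi(z)=z/(1+z^2)$ and $\psi(z)=\chi_-(z)z^2(1-z)^{-4}$. Since $\psi(tDB)f=0$, Theorem~\ref{thm:known}(ii), applied to $E_{B'}^-f$ and the function $\varphi\psi+\varphi\chi_+$, gives
\begin{equation}\label{eq:sq}
 \|E_{B'}^-f\|\approx\tb{\varphi(tDB')\big(\psi(tDB')-\psi(tDB)\big)f}.
\end{equation}
In the Dunford integral for $\psi$, move the contour around the left sector to the imaginary axis, and parametrise it by $i/\sigma$. This gives
\begin{equation}\label{eq:dunford}
 \psi(tDB)=\int_\R k(\sigma)R_{\sigma t}^B\,\frac{d\sigma}{|\sigma|},\qquad
 |k(\sigma)|\le\frac{\sigma^2}{(1+\sigma^2)^2},
\end{equation}
with the same $k$ for $B'$.

Let $h\in L_2$, $u=R_s^Bf$ and $v=(R_s^{B'})^*h=(I-isB'^*D)^{-1}h$. Then
$$
 ((R_s^{B'}-R_s^B)f,h)=(u+isDBu,v)-(u,v-isB'^*Dv)=-i((B'-B)u,sDv).
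$$
Since $sDv=(\Gamma_s^{B'})^*h$, this says that $(R_s^{B'}-R_s^B)f=-i\Gamma_s^{B'}(B'-B)R_s^Bf$. Therefore
$$
 \varphi(tDB')(R_s^{B'}-R_s^B)f=-i\,\varphi(tDB')(I-isDB')\,\Theta_s^{B'}(B'-B)R_s^Bf.
$$
The operator $\varphi(tDB')(I-isDB')$ has norm $\lesssim1+|s|/t$, and $\Theta_s^{B'}$ is odd in $s$. Insert \eqref{eq:dunford} in \eqref{eq:sq} and use Minkowski's inequality and the dilation invariance of $dt/t$. Since $\int|k(\sigma)|(1+|\sigma|)\,d\sigma/|\sigma|<\infty$, we obtain \eqref{eq:reduction}.

(2) Fix a sign in \eqref{eq:U}. Split $\ep=\ep_0+\ep_1$ with $\ep_0=1_{\rho Q}\ep$, and let $\Psi_t^0$ and $\Psi_t^1$ be the corresponding operators. Both have off-diagonal bounds, and both satisfy quadratic estimates on $L_2$ by Proposition~\ref{prop:sawtooth}. On any part of the half space we may therefore replace $f$ by $g$, at a cost of $C\|f-g\|$. We may equally replace it by $\PP g$, since $\|f-\PP g\|\le\|f-g\|$.

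Form $G_\delta$ from $\ep_0$, with $\delta=\rho^{-1/2}$. Proposition~\ref{prop:sawtooth} gives
$$
 \tb{\Psi_t^0f}_{G_\delta}\lesssim\delta^\alpha\|f\|\le\|f-g\|+\rho^{-\alpha/2}.
$$
The complement of $G_\delta$ is the union of the Carleson boxes over the maximal dyadic cubes $S_j$ that are not good. Since $\|\ep_0\|_1\le\rho^{-1}$,
$$
 \sum_j|S_j|\le|\{M\ep_0>\delta\}|\lesssim\rho^{-1/2}.
$$
By Lemma~\ref{lem:standard}(ii), $\tb{\Psi_t^0g}_{\widehat{S_j}}^2\lesssim|S_j|$. So the complement contributes at most $C(\|f-g\|+\rho^{-1/4})$.

For $\Psi_t^1$ and $t\le\rho^{1/2}$, the off-diagonal bounds give
$$
 \|\Psi_t^1g\|\lesssim\|R_{\pm t}^Bg\|_{L_2(\R^n\setminus\rho Q)}\lesssim t/\rho.
$$
For $t>\rho^{1/2}$ we use \eqref{eq:highfreq} and the bounds $\|\hat g\|_\infty+\|\hat g\|\lesssim1$ on the Fourier transform:
$$
 \|\Psi_t^1\PP g\|\lesssim\|R_{\pm t}^B\PP g\|\lesssim\|(1+t|\xi|)^{-1}\hat g\|\le t^{-1/4}\|\,|\xi|^{-1/4}\hat g\|\lesssim t^{-1/4}.
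$$
Hence $\tb{\Psi_t^1f}\lesssim\|f-g\|+\rho^{-1/8}$. The proposition follows with $\theta=\min(\alpha/2,1/8)$.
\end{proof}

The next corollary and the next subsection are needed only for Theorem~\ref{thm:Lp}.

\begin{cor}\label{cor:twosided}
For each $\eta>0$ there are $\rho\ge1$ and $\epsilon>0$ such that
$$
 \|(E_B^+-E_{B'}^+)g\|\le\eta|Q|^{1/2}\|g\|_\infty
$$
whenever $B,B'\in\mB$, $\av{|B-B'|}_{\rho Q}\le\epsilon$, and $g$ is bounded and supported in $Q$.
\end{cor}

\begin{proof}
Normalise $Q$ and $g$ as before. Since $E_{B'}^+-E_B^+=E_{B'}^+E_B^--E_{B'}^-E_B^+$, it suffices to bound $E_{B'}^\mp f$ for $f=E_B^\pm g$. For large $\lambda$, the set $Z=\{|f|>\lambda\}$ has measure $\lesssim\lambda^{-2}$. Put
$$
 b_1=\Big(1+\frac{\log M1_Z}{\log\lambda}\Big)_+,\qquad
 b_2=\min\Big(1,\frac{\log_+(2|x|_\infty)}{\log\lambda}\Big),
$$
with $b_1=0$ if $|Z|=0$. Both have BMO norm $\lesssim1/\log\lambda$, the first by \eqref{eq:CR}. The function $b_1$ equals $1$ a.e.\ on $Z$ and vanishes outside a set of measure $\lesssim1/\lambda$. The function $b_2$ vanishes on $Q$ and equals $1$ outside $\lambda Q$. By Proposition~\ref{prop:comm},
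$$
 \|b_if\|\lesssim\|[b_i,E_B^\pm]g\|+\|b_ig\|\lesssim1/\log\lambda.
$$
So $g'=f1_{\lambda Q\setminus Z}$ satisfies $\|f-g'\|\lesssim1/\log\lambda$. Proposition~\ref{prop:compare}, applied to $g'$ and $\lambda Q$, gives
$$
 \|E_{B'}^\mp f\|\lesssim1/\log\lambda+\rho_1^{-\theta}\lambda^{1+n/2}
 \qquad\text{if }\av{|B-B'|}_{\rho_1\lambda Q}\le\rho_1^{-n-1}.
$$
Choose first $\lambda$ and then $\rho_1$ large.
\end{proof}

\subsection{Hardy projections on $L_p$}

We quote two results for $B\in\mP$.
\begin{itemize}
\item[(P1)] There is an open interval $I(B)\subset(1,\infty)$ containing $2$ such that $DB$ has a bounded holomorphic functional calculus on $L_p$ for $p\in I(B)$, while the splitting $L_p=\nul(BD)\oplus\overline{\ran(BD)}$ fails at any endpoint of $I(B)$ that lies in $(1,\infty)$. See \cite[Sections 5 and 6]{AS1}.
\item[(P2)] Let $B=\hat A$ and $p\in I(B)$. The $L_p$ Neumann problem for $A$ is well posed if and only if $\pi_\no:E_B^+L_p\to\pi_\no L_p$ is an isomorphism. The same holds for the regularity problem with $\pi_\ta$. The latter problem is well posed if and only if the $L_{p'}$ Dirichlet problem for $A^*$ is. See \cite[Theorems 1.5 and 1.6]{AM}, whose range of exponents contains $I(B)$ by \cite{AS2}.
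\end{itemize}

\begin{lem}\label{lem:Lpbound}
For each $1<s<\infty$ there are $\epsilon_s>0$ and $C_s<\infty$ with the following property. If $B\in\mP$ and $\|B\|_\BMO\le\epsilon_s$, then $s\in I(B)$ and $E_B^+$ has norm at most $C_s$ on $L_s$.
\end{lem}

\begin{proof}
Let $g$ be bounded and supported in $Q$, and let $B'=\av B_Q$. We claim that
$$
 \|(J_B-J_{B'})g\|_s\lesssim\|(B-B')\PP g\|_s\lesssim\|B\|_\BMO|Q|^{1/s}\|g\|_\infty.
$$
This follows from the John--Nirenberg inequality, using the $L_{2s}$ bound for $\PP$ on $2Q$ and the bound $|\PP g|\lesssim2^{-kn}\|g\|_\infty$ outside $2^kQ$, $k\ge1$. So when $\|B\|_\BMO$ is small, Lemma~\ref{lem:constLp}, \eqref{eq:CRW} and Proposition~\ref{prop:testing} give $\|f\|_s\lesssim\|J_Bf\|_s$. This holds uniformly on the segment from $I$ to $B$, as does the lower bound on $L_2$.

By the method of continuity, $J_B$ is invertible on $L_2\cap L_s$, and its inverse is bounded in both norms. By interpolation, $J_B$ is invertible on $L_p$ for all $p$ in the closed interval with ends $2$ and $s$. For these $p$, the operator $\PP B$ is invertible on $\PP L_p$. This gives $L_p=\nul(\PP)\oplus B\PP L_p$, which is the splitting in (P1). Hence $s\in I(B)$ for all $B\in\mP$ of small enough BMO norm.

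Suppose now that no pair $\epsilon_s,C_s$ gives the uniform bound, and let $\epsilon>0$ be small. Then for $j\ge1$ there are $B_j\in\mP$ with $\|B_j\|_\BMO\le2^{-j}\epsilon$, and bounded, compactly supported $g_j,h_j$, such that
$$
 |(E_{B_j}^+g_j,h_j)|>j\|g_j\|_s\|h_j\|_{s'}.
$$
By Corollary~\ref{cor:twosided}, this inequality persists when $B_j$ is replaced by any matrix in $\mP$ that agrees with it on a large enough cube $Q_j$. Truncating a logarithm, choose a compactly supported $\phi_j:\R^n\to[0,1]$ with $\phi_j=1$ on $Q_j$ and $\|\phi_j\|_\BMO\le2^{-j}\epsilon$. After translating the objects with index $j$, we may assume that the supports of the $\phi_j$ are disjoint. Then $B=I+\sum_j\phi_j(B_j-I)$ belongs to $\mP$, has BMO norm $\lesssim\epsilon$, and agrees with $B_j$ on $Q_j$. So $E_B^+$ is unbounded on $L_s$, which contradicts $s\in I(B)$.
\end{proof}

\subsection{Proofs of the three theorems}

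\begin{proof}[Proof of Theorem~\ref{thm:local}]
We prove the following statement for any boundary map $\beta$ and either sign. Let $B\in\mB$ and $K\ge1$, and suppose that each cube $Q$ has a matrix $B_Q\in\mB$ with
$$
 k^\pm(\beta,B_Q)\le K,\qquad\av{|B-B_Q|}_Q\le\rho^{-n-1},
$$
where $\rho=e^{C_2K}$ and $C_2$ is large. Then $k^\pm(\beta,B)\lesssim K$. By \eqref{eq:hatlip} and Lemma~\ref{lem:duality}, the theorem follows on applying this to $k^+(\beta,\hat A)$ and to $k^-(\beta^\#,(\hat A)^*)$, with $K$ replaced by a fixed multiple.

The two signs are treated alike, so take $+$ and define $T_B$ by \eqref{eq:T}. By Proposition~\ref{prop:comm} and \eqref{eq:CRW}, $\|[b,T_B]\|\lesssim\|b\|_\BMO$. Let $g$ be bounded and supported in $Q$, and put
$$
 B'=B_{\rho Q},\qquad f=E_B^+g,\qquad f'=E_{B'}^+f=f-E_{B'}^-f.
$$
Since $\|f-g\|\le\|T_Bg\|$, Proposition~\ref{prop:compare} gives
$$
 \|f'-g\|\lesssim\|T_Bg\|+\rho^{-\theta}|Q|^{1/2}\|g\|_\infty.
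$$
Since $f'\in\mH_{B'}^+$, the hypothesis gives
$$
 \|f'\|\le K\|\beta_{B'}f'\|\lesssim K\big(\|f'-g\|+\|\beta_Bg\|+\|(B-B')g\|\big).
$$
Moreover $\int_Q|B-B'|\le\rho^{-1}|Q|$, so $\|(B-B')g\|\lesssim\rho^{-1/2}|Q|^{1/2}\|g\|_\infty$. Altogether,
$$
 \|g\|\le C_3K\|T_Bg\|+C_3K\rho^{-\theta}|Q|^{1/2}\|g\|_\infty,
$$
with $C_3\ge1$ independent of $C_2$. For $C_2$ large, this is \eqref{eq:test} with $p=2$ and constant $C_3K$. Proposition~\ref{prop:testing} now gives $\|v\|\lesssim K\|T_Bv\|$ for all $v\in L_2$. For $v\in\mH_B^+$ this reads $\|v\|\lesssim K\|\beta_Bv\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The block matrix $\frac12(A+NAN)$ and the Hermitean matrix $\frac12(A+A^*)$ belong to $\mA$. So does the constant matrix $\av A_Q$. Indeed, $\mA$ is convex, weak* closed, and invariant under translations and dilations. Blowing up at a Lebesgue point $x_0$ shows that the constant $A(x_0)$ lies in $\mA$, and we can average over $x_0\in Q$.

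On each cube $Q$, one of these three matrices is within $\Delta(A)$ of $A$ in mean. By Proposition~\ref{prop:unpert} and Theorem~\ref{thm:local}, $K_X(A)\lesssim1$ for all three problems when $\epsilon$ is small.

The norm equivalences follow from \eqref{eq:sol}, Theorem~\ref{thm:known}(iv) and $\|f\|\approx\|g\|$. For the Dirichlet problem, two more remarks are needed. The lower bounds for $\sup_t\|U_t\|$ and $\|\tN(U)\|$ hold because $U_t\to g$ in $L_2$. Also $\nabla_AU_t\in\mH_B^+$, so the estimates for Dir and Reg give $\|\pd_tU_t\|\approx\|\nabla U_t\|\approx\|\nabla_xU_t\|$ for each $t$.

Finally, let $A_1,A_2$ satisfy the hypothesis, put $B_i=\hat A_i$, and let $f_i\in\mH_{B_i}^+$ have the same datum $g$. By Theorem~\ref{thm:known}(iii), $\|f_1-E_{B_2}^+f_1\|\lesssim\|A_1-A_2\|_\infty\|g\|$. Consequently
$$
 \|f_2-E_{B_2}^+f_1\|\lesssim\|\beta_{B_1}f_1-\beta_{B_2}E_{B_2}^+f_1\|\lesssim\|A_1-A_2\|_\infty\|g\|.
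$$
So the trace is a Lipschitz function of $A$. The extension from traces to solutions is Lipschitz in $A$ for all the norms in question by \cite[Theorem 2.3]{AAM}, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
For $p=2$ the result follows from Theorem~\ref{thm:main} and (P2). Otherwise choose $p_1\in(1,\infty)$ with $p$ strictly between $2$ and $p_1$. The matrix $B=\hat A$ lies in $\mP$, and $\|B\|_\BMO\lesssim\epsilon$ by \eqref{eq:hatlip}. For small $\epsilon$, Lemma~\ref{lem:Lpbound} shows that $p\in I(B)$, and that $E_B^+$ and the Hardy projections of all constant matrices in $\mP$ are uniformly bounded on $L_{p_1}$.

Let $\beta_B=\pi$ be $\pi_\no$ or $\pi_\ta$. Given $\eta>0$, take $\rho$ from Corollary~\ref{cor:twosided}. Let $g$ be bounded and supported in $Q$, and put $B'=\av B_{\rho Q}$. If $\epsilon$ is small, that corollary and H\"older's inequality between $L_2$ and $L_{p_1}$ give
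$$
 \|(T_B-T_{B'})g\|_p\lesssim\eta^\vartheta|Q|^{1/p}\|g\|_\infty,
$$
with $\vartheta=\vartheta(p,p_1)>0$. By Lemma~\ref{lem:constLp}, $\|g\|_p\lesssim\|T_{B'}g\|_p$. So for a small fixed $\eta$, Proposition~\ref{prop:testing} applies to $T_B$ and yields
\begin{equation}\label{eq:Lpapriori}
 \|f\|_p\lesssim\|\pi f\|_p,\qquad f\in E_B^+L_p.
\end{equation}

This estimate holds uniformly for $B_s=(1-s)I+sB$, $0\le s\le1$. The projections $E_s=E_{B_s}^+$ depend continuously on $s$ in the operator norm of $L_p$, by interpolation between Theorem~\ref{thm:known}(iii) and the $L_{p_1}$ bound. At $s=0$ the map $\pi:E_0L_p\to\pi L_p$ is onto, since $2\pi E_0\pi=\pi$. Suppose it is onto for some $s$. By \eqref{eq:Lpapriori} and a Neumann series, $\pi E_{s'}:E_sL_p\to\pi L_p$ is then onto for all $s'$ within a fixed distance of $s$. Hence so is $\pi:E_{s'}L_p\to\pi L_p$. We reach $s=1$ in finitely many steps.

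By (P2), the $L_p$ Neumann and regularity problems are well posed. Applying this to $A^*$ and $p'$, and using (P2) again, gives the $L_p$ Dirichlet problem for $A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAAHK} M.~A. Alfonseca, P. Auscher, A. Axelsson, S. Hofmann and S. Kim, Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients, \emph{Adv. Math.} 226 (2011), 4533--4606.

\bibitem{AA} P. Auscher and A. Axelsson, Weighted maximal regularity estimates and solvability of non-smooth elliptic systems I, \emph{Invent. Math.} 184 (2011), 47--115.

\bibitem{AAH} P. Auscher, A. Axelsson and S. Hofmann, Functional calculus of Dirac operators and complex perturbations of Neumann and Dirichlet problems, \emph{J. Funct. Anal.} 255 (2008), 374--448.

\bibitem{AAM} P. Auscher, A. Axelsson and A. McIntosh, Solvability of elliptic systems with square integrable boundary data, \emph{Ark. Mat.} 48 (2010), 253--287.

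\bibitem{AAM2} P. Auscher, A. Axelsson and A. McIntosh, On a quadratic estimate related to the Kato conjecture and boundary value problems, \emph{Contemp. Math.} 505 (2010), 105--129.

\bibitem{AHLMcT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\R^n$, \emph{Ann. of Math.} 156 (2002), 633--654.

\bibitem{AMM} P. Auscher, A. McIntosh and M. Mourgoglou, On $L^2$ solvability of BVPs for elliptic systems, \emph{J. Fourier Anal. Appl.} 19 (2013), 478--494.

\bibitem{AM} P. Auscher and M. Mourgoglou, Representation and uniqueness for boundary value elliptic problems via first order systems, \emph{Rev. Mat. Iberoam.} 35 (2019); arXiv:1404.2687.

\bibitem{AS1} P. Auscher and S. Stahlhut, Remarks on functional calculus for perturbed first order Dirac operators, \emph{Oper. Theory Adv. Appl.} 240 (2014); arXiv:1303.5047.

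\bibitem{AS2} P. Auscher and S. Stahlhut, Functional calculus for first order systems of Dirac type and boundary value problems, \emph{M\'em. Soc. Math. Fr.} 144 (2016).

\bibitem{AKM} A. Axelsson, S. Keith and A. McIntosh, Quadratic estimates and functional calculi of perturbed Dirac operators, \emph{Invent. Math.} 163 (2006), 455--497.

\bibitem{CP} L. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{CFL} F. Chiarenza, M. Frasca and P. Longo, Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients, \emph{Ricerche Mat.} 40 (1991), 149--168.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated compactness and Hardy spaces, \emph{J. Math. Pures Appl.} 72 (1993), 247--286.

\bibitem{CR} R. Coifman and R. Rochberg, Another characterization of BMO, \emph{Proc. Amer. Math. Soc.} 79 (1980), 249--254.

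\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, \emph{Ann. of Math.} 103 (1976), 611--635.

\bibitem{DPR} M. Dindo\v s, J. Pipher and D. Rule, Boundary value problems for second-order elliptic operators satisfying a Carleson condition, \emph{Comm. Pure Appl. Math.} 70 (2017), 1316--1365.

\bibitem{FJK} E. Fabes, D. Jerison and C. Kenig, Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure, \emph{Ann. of Math.} 119 (1984), 121--141.

\bibitem{FS} C. Fefferman and E.~M. Stein, $H^p$ spaces of several variables, \emph{Acta Math.} 129 (1972), 137--193.

\bibitem{GJ} J. Garnett and P. Jones, The distance in BMO to $L^\infty$, \emph{Ann. of Math.} 108 (1978), 373--393.

\bibitem{HKMP1} S. Hofmann, C. Kenig, S. Mayboroda and J. Pipher, Square function/non-tangential maximal function estimates and the Dirichlet problem for non-symmetric elliptic operators, \emph{J. Amer. Math. Soc.} 28 (2015), 483--529.

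\bibitem{HKMP2} S. Hofmann, C. Kenig, S. Mayboroda and J. Pipher, The regularity problem for second order elliptic operators with complex-valued bounded measurable coefficients, \emph{Math. Ann.} 361 (2015), 863--907.

\bibitem{JK} D. Jerison and C. Kenig, The Dirichlet problem in non-smooth domains, \emph{Ann. of Math.} 113 (1981), 367--382.

\bibitem{KKPT} C. Kenig, H. Koch, J. Pipher and T. Toro, A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations, \emph{Adv. Math.} 153 (2000), 231--298.

\bibitem{KP} C. Kenig and J. Pipher, The Neumann problem for elliptic equations with non-smooth coefficients, \emph{Invent. Math.} 113 (1993), 447--509.

\bibitem{KR} C. Kenig and D. Rule, The regularity and Neumann problem for non-symmetric elliptic operators, \emph{Trans. Amer. Math. Soc.} 361 (2009), 125--160.

\bibitem{LS} M. Lindner and M. Seidel, An affirmative answer to a core issue on limit operators, \emph{J. Funct. Anal.} 267 (2014), 901--917.

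\bibitem{MMS} V. Maz'ya, M. Mitrea and T. Shaposhnikova, The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients, \emph{J. Anal. Math.} 110 (2010), 167--239.

\bibitem{Me} N. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{Mo} M. Mourgoglou, On the $L^p$-Neumann problem for divergence form elliptic equations in the upper half-space, arXiv:2611.24808.

\bibitem{MT} M. Mourgoglou and X. Tolsa, Solvability of the Neumann problem for elliptic equations in chord-arc domains with very big pieces of good superdomains, preprint (2024).

\bibitem{PPU} M. Pasquariello, J. Pipher and M. Ulmer, The $L^p$ regularity problem for elliptic operators with transversally independent coefficients and BMO antisymmetric part, arXiv:2611.41677.

\bibitem{U} A. Uchiyama, The construction of certain BMO functions and the corona problem, \emph{Pacific J. Math.} 99 (1982), 183--204.

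\end{thebibliography}

\end{document}
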